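# Normalized solutions of a weighted Dirac equation with competing powers: all masses and the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $-i\alpha\cdot\nabla u+m\beta u=\mu u+|x|^{-b}(|u|^{q-2}-|u|^{p-2})u$ in $\mathbb R^3$ with $\|u\|_2^2=a$, where $0<b<1$ and $2<q<p$. Wang and Chang found one solution when $q<3-b$ and $a$ is small. We prove that for $q<(10-2b)/3$ there are infinitely many solutions for every $a>0$. This exponent is sharp: for $q\ge(10-2b)/3$ there is no solution of small mass in $H^1\cap L^\infty$, whatever its frequency or symmetry. For every $q>2$, the number of solutions tends to infinity as $a\to\infty$.

## 1. Introduction

Fix $m>0$, $0<b<1$ and $2<q<p<\infty$. Let $D_0=-i\alpha\cdot\nabla$ and $D_m=D_0+m\beta$, in the standard representation with Pauli matrices $\sigma=(\sigma_1,\sigma_2,\sigma_3)$. We consider

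$$
D_mu=\mu u+|x|^{-b}\big(|u|^{q-2}-|u|^{p-2}\big)u,\qquad \|u\|_2^2=a. \tag{$P_a$}
$$

A *solution* is a pair $(u,\mu)\in (H^1\cap L^\infty)(\mathbb R^3;\mathbb C^4)\times\mathbb R$. We write $u=(\varphi,\chi)$ with $\mathbb C^2$-valued components. For $j\in\{q,p\}$ put

$$
A_j=\int|x|^{-b}|u|^j,\qquad \mathcal P=\frac{A_q}q-\frac{A_p}p,\qquad I(u)=\frac12\langle D_mu,u\rangle-\mathcal P .
$$

### Previous results

The best result on $(P_a)$ known to us is due to Wang and Chang [1, Theorem 1.1]. If $q<3-b$ and $a$ is sufficiently small, they find a solution with

$$
0<\mu<m,\qquad \|u\|_{H^1}+\|u\|_\infty\le C\sqrt a,\qquad 0<I(u)<\frac{ma}2 . \tag{1.1}
$$

They also show that, as $a\to0$, their rescaled solutions approach the ground states of a Schrödinger equation in $H^{1/2}$. Their paper [2] treats a single power below $3-b$, again for small mass.

For related equations, Bahrouni, Guo, Hajaiej and Yu [3] obtain infinitely many solutions of small mass for a class of focusing nonlinearities with bounded coefficients and powers below $3$. Chen, Ding and Guo [4] treat an unweighted power below $3$ when the speed of light is large, which is equivalent to small mass.

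### New results

Set

$$
q_*=\frac{10-2b}{3}=(3-b)+\frac{1+b}3 .
$$

Fix a unit vector $\mathbf e\in\mathbb C^2$. We look for solutions of the form

$$
\varphi(x)=g(|x|)\,\mathbf e,\qquad \chi(x)=i\,h(|x|)\,\frac{\sigma\cdot x}{|x|}\,\mathbf e , \tag{1.2}
$$

with real $g,h\in C[0,\infty)\cap C^1(0,\infty)$, $g(0)>0$ and $h(0)=0$. Such a solution is called **$k$-nodal** if $0<\mu<m$, $\|u\|_\infty<1$, $u$ decays exponentially, and $g$ has exactly $k$ zeros. Solutions with different $k$ are inequivalent under rotations and phase changes.

**Theorem 1.** *Let $2<q<q_*$ and $p>q$. There are integers $k_1\ge k_0\ge0$ and constants $a_*,C>0$, depending only on $m,b,q,p$, with the following properties.*

*(i) For every $a>0$ and every $k\ge k_0$, problem $(P_a)$ has a $k$-nodal solution. If $m\ge1$, or if $a<a_*$, this holds for every $k\ge0$.*

*(ii) Every $k$-nodal solution satisfies $\|u\|_{H^1}+\|u\|_\infty\le C\sqrt a$. It satisfies all of (1.1) if $k\ge k_1$ or $a<a_*$. Moreover, $\mu\to m$ as $k\to\infty$, uniformly in $a$.*

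*(iii) Fix $k$. Let $(u_n,\mu_n)$ be $k$-nodal solutions with masses $a_n\to0$, and put $\varepsilon_n=a_n^{(q-2)/(10-2b-3q)}$. Along a subsequence, $(m-\mu_n)/\varepsilon_n^2\to\Lambda>0$ and*

$$
a_n^{-1/2}\varepsilon_n^{-3/2}\varphi_n(\cdot/\varepsilon_n)\to Q\mathbf e,\qquad
a_n^{-1/2}\varepsilon_n^{-5/2}\chi_n(\cdot/\varepsilon_n)\to-\frac{i}{2m}(\sigma\cdot\nabla Q)\mathbf e
$$

*in $H^1\cap L^\infty$. Here $Q$ is a real radial function with exactly $k$ nodes, $\|Q\|_2=1$, and $-\frac1{2m}\Delta Q+\Lambda Q=|x|^{-b}|Q|^{q-2}Q$.*

**Theorem 2.** *Let $q_*\le q<p$. There is $\underline a=\underline a(m,b,q,p)>0$ such that $(P_a)$ has no solution for $0<a<\underline a$.*

Theorem 2 assumes no symmetry, no restriction on $\mu\in\mathbb R$, and no uniform bound on $\|u\|_\infty$.

**Theorem 3.** *Let $2<q<p$ be arbitrary. For each $k\ge0$ there is $\bar a_k$ such that $(P_a)$ has a $k$-nodal solution for every $a>\bar a_k$.*

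Thus the conclusion (1.1) of [1] holds for infinitely many solutions of every mass, and in the optimal range of $q$. In particular, the following statements are equivalent:

- $q<q_*$;
- $(P_a)$ is solvable along some sequence $a\to0$;
- $(P_a)$ has infinitely many inequivalent solutions for every $a>0$.

Theorem 1(iii) is the analogue of the profile convergence in [1, Theorem 1.2], for every $k$ and in a stronger topology. We do not claim that our $0$-nodal solutions coincide with the minimizers of [1].

### Method

We shoot in the two parameters $s=g(0)\in(0,1)$ and $\mu$. Among $k$-nodal solutions the mass tends to infinity as $s\to1$, and, if $q<q_*$, to zero as $s\to0$. A planar topological argument gives the intermediate masses. Theorem 2 combines a Pohozaev identity with a splitting into low and high frequencies.

The ansatz (1.2) and shooting at fixed frequency are classical for the Soler model [5, 6]. Following the mass along a family of solutions is the idea of the global branch approach to Schrödinger equations [7]; see [8] for the double-power equation. The nonrelativistic scaling in Section 4 is the one used in [1, 9].

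Unless stated otherwise, $c,C>0$ depend only on $m,b,q,p$.

## 2. The shooting problem

Let $f(\rho)=\max\{\rho^{q-2}-\rho^{p-2},0\}$ and $F(\rho)=\int_0^\rho f(\tau)\tau\,d\tau$. Then $0\le f(\rho)\le\min\{1,\rho^{q-2}\}$. The function $F$ is strictly increasing on $[0,1]$ and constant on $[1,\infty)$, and

$$
c\rho^q\le F(\rho)\le\rho^q/q,\qquad f(\rho)\rho^2\le qF(\rho)\qquad(0\le\rho\le1). \tag{2.1}
$$

For $(s,\mu)\in\Pi:=(0,1]\times[0,m]$ put $\delta=m-\mu$ and $\kappa=\sqrt{m^2-\mu^2}$. Consider

$$
g'=-(m+\mu+V)h,\qquad h'+\frac2rh=(V-\delta)g,\qquad (g,h)(0)=(s,0), \tag{2.2}
$$

where $\rho=\sqrt{g^2+h^2}$ and $V=r^{-b}f(\rho)$. For $u$ as in (1.2) we have $|u|=\rho$. Wherever $\rho\le1$, system (2.2) is equivalent to the equation in $(P_a)$. Note that $0\le V\le r^{-b}$ for all parameters.

The integral form of (2.2) is

$$
g(r)=s-\int_0^r(m+\mu+V)h\,d\tau,\qquad h(r)=\int_0^r\frac{\tau^2}{r^2}(V-\delta)g\,d\tau .
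$$

The map $y\mapsto f(|y|)y$ is globally Lipschitz on $\mathbb R^2$, and $\tau^{-b}$ is locally integrable. Picard iteration and Gronwall's inequality therefore give a unique global solution. It depends continuously on $(s,\mu)$, locally uniformly in $r\ge0$. By uniqueness, $\rho>0$ everywhere.

Write $(g,h)=\rho(\cos\theta,\sin\theta)$ with $\theta(0)=0$. Then

$$
\theta'=V+\mu-m\cos2\theta-\frac{\sin2\theta}r,\qquad \rho\rho'=-2h\Big(mg+\frac hr\Big). \tag{2.3}
$$

We record four facts.

**(F1)** At a zero of $g$ we have $\theta'=V+\mu+m>0$. Hence $\theta$ crosses the levels $\pi/2+\pi\mathbb Z$ only upwards. In particular, $g$ has at least $k+1$ zeros if and only if $\theta>k\pi+\pi/2$ somewhere.

**(F2)** We have $\rho'\le m\rho$, so $\rho\le se^{mr}$. The integral equations give $|g-s|+|h|\le Csr^{1-b}$ on $[0,1]$. Thus $g\ge s/2$ on an interval $[0,r_0]$, with $r_0\in(0,1]$ independent of $(s,\mu)$.

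**(F3)** Let $g^0=\sinh(\kappa r)/(\kappa r)$, read as $1$ when $\kappa r=0$, and let $h^0=-(g^0)'/(m+\mu)$. This pair solves the system with $V=0$. As $s\to0$ or $s\to1$,

$$
(g,h)/s\to(g^0,h^0)\quad\text{locally uniformly in } r\ge0,\text{ uniformly in }\mu\in[0,m].
$$

For $s\to0$ this follows from $V\le r^{-b}(se^{mr})^{q-2}$ and Gronwall's inequality. For $s\to1$ it follows from continuous dependence: since $g^0\ge1$, the pair $(g^0,h^0)$ is the solution of (2.2) for $s=1$.

**(F4)** The function $\mathcal E=F(\rho)+\frac12r^b\big[(m+\mu)h^2-\delta g^2\big]$ satisfies $\mathcal E(0)=F(s)$ and

$$
\mathcal E'=-r^{b-1}\Big[\frac b2\delta g^2+\Big(\big(2-\tfrac b2\big)(m+\mu)+2V\Big)h^2\Big]\le0 . \tag{2.4}
$$

For $\mu<m$ define

$$
N=|g|+\sqrt{(m+\mu)/\delta}\;|h|\ \ge\rho .
$$

**Lemma 2.1.** *Let $\mu<m$, and let $J$ be an interval on which $V\le\delta/4$ and $r\ge8/\kappa$. Then $gh$ has at most one zero in $J$, and there it changes sign from positive to negative. Moreover, on $J$,*

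$$
|N'+\kappa N|\le\tfrac\kappa2N\ \text{ where } gh>0,\qquad |N'-\kappa N|\le\tfrac\kappa2N\ \text{ where } gh<0 .
$$

*Proof.* At a zero of $gh$ we have $(gh)'=(V-\delta)g^2-(m+\mu+V)h^2<0$. Next, with $y=\sqrt{(m+\mu)/\delta}\,h$,

$$
g'=-\kappa\Big(1+\frac V{m+\mu}\Big)y,\qquad y'=-\kappa\Big(1-\frac V\delta\Big)g-\frac2ry .
$$

Since $\delta\le m+\mu$,

$$
|(g\pm y)'\pm\kappa(g\pm y)|\le(\kappa V/\delta+2/r)N\le\kappa N/2.
$$

Finally, $N=|g\pm y|$ where $\pm gh>0$. ∎

The lemma always applies on $[R(\mu),\infty)$, where $R(\mu)=\max\{(4/\delta)^{1/b},8/\kappa\}$. Define

$$
\begin{aligned}
O_k^+&=\{(s,\mu)\in\Pi:\ \theta(r)>k\pi+\pi/2\text{ for some }r\},\\
O_k^-&=\{(s,\mu)\in\Pi:\ \mu<m,\ \theta(r)<k\pi\text{ for some }r>R(\mu)\},\\
Z_k&=\big((0,1)\times(0,m)\big)\setminus(O_k^+\cup O_k^-).
\end{aligned}
$$

The sets $O_k^\pm$ are open in $\Pi$. They are disjoint, because each defining inequality persists for larger $r$. For $O_k^+$ this is (F1). For $O_k^-$ it holds because $\theta'=V-\delta<0$ when $\theta=k\pi$ and $r\ge R(\mu)$.

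**Lemma 2.2.** *Through (1.2) and (2.2), the points of $Z_k$ correspond exactly to the $k$-nodal solutions. The mass $M(s,\mu)=4\pi\int_0^\infty r^2\rho^2dr$ is continuous on $Z_k$. On $Z_k$ we have $\mathcal E\ge0$, $\mathcal E(\infty)=0$, and*

$$
s\le\|u\|_\infty+\|u\|_{H^1}\le C\sqrt M, \tag{2.5}
$$

*with $C$ independent of $k$.*

*Proof.* Let $(s,\mu)\in Z_k$ and $R=R(\mu)$. For $r>R$ we have $k\pi\le\theta<k\pi+\pi/2$. So $g$ has exactly $k$ zeros, and $gh\ge0$ on $(R,\infty)$. Lemma 2.1 gives $gh>0$ there, and

$$
N(r)\le N(R)e^{-\kappa(r-R)/2}\qquad(r\ge R).
$$

This bound is locally uniform in $(s,\mu)$, so $M$ is continuous. It also gives $\mathcal E(\infty)=0$, hence $\mathcal E\ge0$. The gradient of $u$ is bounded by $C(|g'|+|h'|+|h|/r)$. This quantity is $O(r^{-b})$ at the origin and exponentially small at infinity, so $u\in H^1$.

We next show that $\max\rho<1$. Otherwise the maximum is attained at some $r>0$, and $V(r)=0$. By (2.3), $\rho^2\in C^2(0,\infty)$, and at this point either $h=0$, or $h\neq0$ and $g=-h/(mr)$. Differentiating (2.3) gives, in these two cases respectively,

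$$
\tfrac12(\rho^2)''=2m\delta g^2>0,\qquad \tfrac12(\rho^2)''=2h^2\Big[m(m+\mu)+\frac{3-\delta/m}{r^2}\Big]>0 .
$$

Both are impossible at a maximum. Hence $u$ solves the original equation and is $k$-nodal.

Conversely, a $k$-nodal solution solves (2.2). Since it decays, Lemma 2.1 forces $gh>0$ on $(R,\infty)$. By (F1), its parameters lie in $Z_k$.

It remains to prove (2.5). By (F2), $s^2\le CM$, and so $\rho^2\le CM$ on $[0,2]$. For $r\ge2$ we have $\rho\ge e^{-m}\rho(r)$ on $[r-1,r]$, so again $\rho(r)^2\le CM$. Finally,

$$
\|\nabla u\|_2\le\|D_mu\|_2\le m\|u\|_2+\big\||x|^{-b}u\big\|_2\le C(\|u\|_2+\|u\|_\infty).\qquad ∎
$$

**Lemma 2.3.** *Let $0<s_1<s_2<1$, and suppose that*

$$
(s,0)\in O_k^-\quad\text{and}\quad(s,m)\in O_k^+ \tag{2.6}
$$

*for all $s\in[s_1,s_2]$. Then $Z=Z_k\cap\{s_1\le s\le s_2\}$ is compact. If $M<a$ on $Z\cap\{s=s_1\}$ and $M>a$ on $Z\cap\{s=s_2\}$, then $M=a$ at some point of $Z$.*

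*Proof.* Let $\mathcal R=[s_1,s_2]\times[0,m]$. By (2.6), $Z=\mathcal R\setminus(O_k^+\cup O_k^-)$, which is compact. The function

$$
\Phi_1=\operatorname{dist}(\cdot,\mathcal R\setminus O_k^+)-\operatorname{dist}(\cdot,\mathcal R\setminus O_k^-)
$$

is negative on the bottom of $\mathcal R$, positive on the top, and vanishes exactly on $Z$.

Suppose that $M\neq a$ on $Z$. Let $K_1$ be the union of the left side of $\mathcal R$ with $Z\cap\{M\le a\}$. Let $K_2$ be the union of the right side with $Z\cap\{M\ge a\}$. These compact sets are disjoint. Hence $\Phi_2=\operatorname{dist}(\cdot,K_1)-\operatorname{dist}(\cdot,K_2)$ is negative on the left side, positive on the right side, and nonzero on $Z$. The Poincaré–Miranda theorem gives a common zero of $\Phi_1$ and $\Phi_2$, a contradiction. ∎

## 3. The edges $\mu=0$ and $\mu=m$, and large masses

Note that $O_0^-\subset O_k^-$ for all $k$.

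**Lemma 3.1.**

*(a) For each $\mu_1\in[0,m)$, we have $(0,1]\times[0,\mu_1]\subset O_k^-$ for all large $k$.*

*(b) We have $(s,0)\in O_0^-$ if $s$ is close to $0$ or to $1$.*

*(c) If $m\ge1$, then $(s,0)\in O_0^-$ for all $s\in(0,1]$.*

*Proof.* (a) Put $r_1=R(\mu_1)+1$. Then $r_1>R(\mu)$ for $\mu\le\mu_1$. By (F2) and (2.3),

$$
\theta(r_1)\le\frac\pi2+\int_{r_0}^{r_1}(r^{-b}+2m+r^{-1})\,dr,
$$

and this bound is independent of $(s,\mu)$.

(b) For $\mu=0$, the angle of $(g^0,h^0)$ lies in $(-\pi/2,0)$ for every $r>0$. Apply (F3).

(c) Choose $\theta_0\in(0,\pi/4)$ with $\sin2\theta_0=\sqrt b$. By the weighted arithmetic–geometric mean inequality,

$$
V\le r^{-b}\le1-b+\frac br<m\cos2\theta_0+\frac{\sin2\theta_0}r .
$$

So $\theta'<0$ whenever $\theta=\theta_0$, and therefore $\theta<\theta_0$ for all $r$. While $0\le\theta<\theta_0$, we have $\theta'\le r^{-b}-m\cos2\theta_0$. Thus $\theta$ cannot stay nonnegative on $(R(0),\infty)$. ∎

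**Lemma 3.2.** *Let $2<q\le4-b$. Suppose that $G'=-AH$ and $(t^2H)'=t^2BG$ on $(0,\infty)$, where $A\ge2m$ and $B\ge c\,t^{-b}|G|^{q-2}$ for some $c>0$. Then $G$ has arbitrarily large zeros.*

*Proof.* Otherwise we may assume that $G>0$ on $[t_0,\infty)$. Then $y=t^2H$ is increasing there. If $y\le0$ throughout, then $G\ge G(t_0)$ and $y'\ge c't^{2-b}$, a contradiction.

So $y>0$ for large $t$, and

$$
G(t)\ge2m\int_t^\infty y(\tau)\tau^{-2}d\tau\ge2m\,y(t)/t .
$$

Hence $y'\ge c't^{3-b-q}y^{q-1}$. This gives $(y^{2-q})'\le-c''/t$ for large $t$, contradicting $y^{2-q}>0$. ∎

Since $q_*<4-b$, this lemma applies whenever $q<q_*$.

**Lemma 3.3.**

*(a) If $q<q_*$, $0<s<1$ and $\mu=m$, then $g$ has arbitrarily large zeros. In particular, $(s,m)\in O_k^+$ for all $k$.*

*(b) For any $q>2$ and any $k$, we have $(s,m)\in O_k^+$ for all $s<1$ close to $1$.*

*Proof.* For $\mu=m$ we have $F(\rho)\le\mathcal E\le F(s)$, so $\rho\le s<1$. Hence $V\ge(1-s^{p-q})r^{-b}|g|^{q-2}$, and Lemma 3.2 gives (a).

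For (b), put $t=\frac{2\sqrt{2m}}{2-b}r^{1-b/2}$ and $z=\sqrt{2m}\,r^{b/2}h$. Then

$$
\frac{dg}{dt}=-\Big(1+\frac V{2m}\Big)z,\qquad \frac{dz}{dt}=f(\rho)g-\frac{4-b}{2-b}\,\frac zt,
$$

with $\rho^2=g^2+z^2/(2mr^b)$ and $\mathcal E=F(\rho)+z^2/2$. In particular, $|g|\le1$ and $z^2\le2F(1)$.

*Claim.* If $s_n\in(0,1)$, $t_n\to\infty$ and $\mathcal E_n(t_n)\to e\in(0,F(1))$, then the numbers of zeros of the $g_n$ have no finite upper bound.

Indeed, by the Arzelà–Ascoli theorem a subsequence of $(g_n,z_n)(t_n+\cdot)$ converges locally uniformly on $\mathbb R$. The limit solves $\dot g=-z$, $\dot z=f(|g|)g$, and satisfies $F(|g|)+z^2/2=e$. This level set is a closed curve around the origin and contains no equilibrium. So the limit $g$ is periodic and changes sign infinitely often, which proves the claim.

Now suppose that $s_n\uparrow1$ and that each $g_n$ has at most $k$ zeros. For fixed $n$, the function $\mathcal E_n$ decreases to a limit in $[0,F(s_n)]$. By the claim, applied to a constant sequence, this limit is $0$. So for large $n$ there is $t_n$ with $\mathcal E_n(t_n)=F(1)/2$. By (F3), $\mathcal E_n\to F(1)$ locally uniformly, so $t_n\to\infty$. This contradicts the claim. ∎

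Since $g^0\ge1$, fact (F3) also shows that

$$
M(s,\mu)\to\infty\quad\text{as }s\to1,\ \text{uniformly for }(s,\mu)\in Z_k . \tag{3.1}
$$

**Proof of Theorem 3.** By Lemmas 3.1(b) and 3.3(b), there is $s_1<1$ such that (2.6) holds for $s\in[s_1,1)$. Let $\bar a_k$ be an upper bound for $M$ on the compact set $Z_k\cap\{s=s_1\}$. Given $a>\bar a_k$, use (3.1) to choose $s_2$, and apply Lemmas 2.3 and 2.2. ∎

## 4. The limit $s\to0$

Assume $q<q_*$. For $(s,\mu)\in Z_k$ put

$$
\lambda=s^{\frac{q-2}{2-b}},\qquad g(r)=sG(\lambda r),\qquad h(r)=s\lambda H(\lambda r),\qquad E=\delta/\lambda^2 .
$$

With $t=\lambda r$ and $\varrho=(G^2+\lambda^2H^2)^{1/2}$, system (2.2) becomes

$$
G'=-(m+\mu+\lambda^2W)H,\qquad H'+\frac2tH=(W-E)G,\qquad (G,H)(0)=(1,0), \tag{4.1}
$$

where $W=t^{-b}\varrho^{q-2}\max\{1-(s\varrho)^{p-q},0\}$. The mass is

$$
M=4\pi\lambda^{\nu}\int_0^\infty t^2\varrho^2\,dt,\qquad \nu=\frac{10-2b-3q}{q-2}>0 . \tag{4.2}
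$$

**Lemma 4.1.** *We have $\delta\le C\lambda^2$ on $Z_k$, with $C$ independent of $k$.*

*Proof.* Integrating (2.4) gives

$$
\int_0^\infty r^{b-1}\big[\delta g^2+(m+\mu+V)h^2\big]dr\le Cs^q .
$$

Let $\ell=\delta^{-1/2}\ge m^{-1/2}$. By the first term, there is $r_1\in[0,\ell]$ with $g(r_1)^2\le Cs^q\ell^{2-b}$. By the second term, (2.2) and the Cauchy–Schwarz inequality,

$$
|g(r_1)-s|^2\le Cs^q\int_0^\ell r^{1-b}(2m+r^{-b})\,dr\le Cs^q\ell^{2-b}.
$$

Hence $s^2\le Cs^q\ell^{2-b}$, which is the assertion. ∎

**Proposition 4.2.** *Fix $k$, and let $(s_n,\mu_n)\in Z_k$ with $s_n\to0$. Along a subsequence, $E_n\to E>0$, and $(G_n,H_n)$ converges locally uniformly to the solution of*

$$
G'=-2mH,\qquad H'+\frac2tH=(t^{-b}|G|^{q-2}-E)G,\qquad (G,H)(0)=(1,0). \tag{4.3}
$$

*Moreover, $|G_n|+|H_n|\le Ce^{-ct}$, and the zeros of $G_n$ lie in a fixed bounded interval.*

In the rest of this section, constants may depend on the sequence but not on $n$.

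*Proof.* **Step 1: local convergence.** By Lemma 4.1, $\mu_n\to m$, and we may assume that $E_n\to E\ge0$. Along (4.3), the function

$$
\mathcal H=mH^2-\frac E2G^2+\frac1qt^{-b}|G|^q
$$

is nonincreasing. So $|G'|\le C(1+|G|)$ away from $t=0$, and the solution of (4.3) is global.

On bounded sets of $(G,H)$, the right sides of (4.1) and (4.3) differ by $o(1)(1+t^{-b})$. Those of (4.3) have Lipschitz constant $C(1+t^{-b})$. Gronwall's inequality, applied to the integral equations, gives locally uniform convergence.

The zeros of $G$ are simple, so there are at most $k$ of them. Lemma 3.2 therefore excludes $E=0$. Also,

$$
0\le e_n(t):=s_n^{-q}\mathcal E_n(t/\lambda_n)\to t^b\mathcal H(t),
$$

so $\mathcal H\ge0$.

**Step 2: the limit is bounded.** Beyond the last zero of $G$, put $w=H/G$. Using $\mathcal H\ge0$,

$$
(t^2w)'=t^2\big(t^{-b}|G|^{q-2}-E+2mw^2\big)\ge\Big(1-\frac2q\Big)t^{2-b}|G|^{q-2}>0 .
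$$

If $w\le0$ throughout, then $|G|$ is nondecreasing and $t^2w\to\infty$, a contradiction. So eventually $w>0$ and $|G|$ decreases. Thus $G$ is bounded. Since $\mathcal H$ is nonincreasing, $H$ is bounded too.

**Step 3: a uniform bound.** Put

$$
N_n=|G_n|+\sqrt{(m+\mu_n)/E_n}\,|H_n|\ge\varrho_n,\qquad K_n=\kappa_n/\lambda_n\to\sqrt{2mE}>0 .
$$

Here $N_n(t)$ is the function $N$ of Section 2, evaluated at $t/\lambda_n$ and divided by $s_n$. Fix $L>\sup\big(|G|+\sqrt{2m/E}\,|H|\big)$. Choose $t_*$ so that $L^{q-2}t_*^{-b}\le E_n/4$ and $t_*\ge8/K_n$ for large $n$. Then Lemma 2.1 applies, with rate $K_n$, on every subinterval of $[t_*,\infty)$ on which $N_n\le L$.

Suppose that $N_n$ reaches $L$ for infinitely many $n$, and let $t_n$ be the first time it does so. By Step 1, $t_n\to\infty$. By Lemma 2.1, either $N_n$ decays exponentially on all of $[t_*,t_n/2]$, or it grows exponentially on all of $[t_n/2,t_n]$. In both cases

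$$
N_n(t_n/2)\le Ce^{-ct_n}.
$$

The same lemma gives $|N_n'|\le CN_n$ almost everywhere on $[t_*,t_n]$. Hence $N_n\ge c$ on $[t_n-1,t_n]$.

By (F4), $e_n\le N_n^q/q+Ct^bN_n^2$ and $e_n'\le-ct^{b-1}N_n^2$. Since $e_n\ge0$,

$$
c\,t_n^{b-1}\le e_n(t_n/2)-e_n(t_n)\le Ct_n^be^{-ct_n}.
$$

This is impossible for large $n$.

So $N_n<L$ everywhere, and Lemma 2.1 applies on $[t_*,\infty)$. We know that $G_nH_n>0$ for large $t$, so this holds on all of $[t_*,\infty)$. Hence $G_n$ has no zero there, and $N_n\le Le^{-K_n(t-t_*)/2}$. ∎

By (4.2) and Proposition 4.2, for each fixed $k$,

$$
M(s,\mu)\to0\quad\text{as }s\to0,\ \text{uniformly for }(s,\mu)\in Z_k . \tag{4.4}
$$

**Proof of Theorem 1(i).** By Lemmas 3.1(a) and 3.3(a), there is $k_0$ such that (2.6) holds for all $s\in(0,1)$ and all $k\ge k_0$. If $m\ge1$, Lemma 3.1(c) allows $k_0=0$. Given $a>0$ and $k\ge k_0$, choose $s_1$ by (4.4) and $s_2$ by (3.1). Lemmas 2.3 and 2.2 give a $k$-nodal solution of mass $a$.

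For arbitrary $m$, Lemmas 3.1(b) and 3.3(a) give $s_2>0$ such that (2.6) holds for all $s\le s_2$ and all $k\ge0$. By (2.5), $M\ge a_*:=cs_2^2$ on $Z_k\cap\{s=s_2\}$, for every $k$. The same argument therefore applies to every $k$ when $a<a_*$. ∎

**Proof of Theorem 1(iii).** By (2.5), $s_n\to0$, so Proposition 4.2 applies. System (4.1) and its integral form give

$$
|G_n'|+|H_n'|+|H_n|/t\le C(1+t^{-b})e^{-ct}.
$$

They also show that the derivatives converge locally uniformly on $(0,\infty)$. By the uniform decay and dominated convergence, $G_n(|x|)$ and $H_n(|x|)x/|x|$ converge in $H^1\cap L^\infty(\mathbb R^3)$. The zeros of $G_n$ stay in a compact subset of $(0,\infty)$ and those of $G$ are simple, so $G$ has exactly $k$ zeros.

Since $a_n=\varepsilon_n^\nu$, formula (4.2) shows that $\lambda_n/\varepsilon_n$ tends to some $\ell\in(0,\infty)$. The assertions follow from (4.3), with

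$$
Q(x)=\ell^{\frac{2-b}{q-2}}G(\ell|x|),\qquad \Lambda=\ell^2E.\qquad ∎
$$

## 5. The Pohozaev identity and the energy

Put $\gamma_j=\frac32(j-2)+b$. Then $\gamma_q<2$ if and only if $q<q_*$.

**Lemma 5.1.** *For any $2<q<p$, every solution satisfies*

$$
\frac12\langle D_0u,u\rangle=\frac{\gamma_q}qA_q-\frac{\gamma_p}pA_p . \tag{5.1}
$$

*Proof.* Let $X(x)=\zeta(x/R)x$, where $\zeta\in C_c^\infty$ is real and equals $1$ near $0$. Take the real part of the scalar product of the equation with $\mathcal Au=X\cdot\nabla u+\frac12(\operatorname{div}X)u\in L^2$. The terms $m\beta u$ and $\mu u$ contribute zero. Integration by parts for smooth $u$, followed by density in $H^1$, gives

$$
2\operatorname{Re}\langle D_0u,\mathcal Au\rangle=\operatorname{Re}\sum_{l,n}\langle-i\alpha_l(\partial_lX_n)\partial_nu,u\rangle .
$$

For $j\in\{q,p\}$ we also have

$$
\operatorname{Re}\langle|x|^{-b}|u|^{j-2}u,\mathcal Au\rangle=\int\Big[\frac12|x|^{-b}\operatorname{div}X-\frac1j\operatorname{div}(|x|^{-b}X)\Big]|u|^j .
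$$

As $R\to\infty$, dominated convergence shows that the right sides tend to $\langle D_0u,u\rangle$ and $(\gamma_j/j)A_j$, respectively. ∎

For the rest of this section, let $q<q_*$ and let $u$ be a nodal solution. The lower equation is $-i\sigma\cdot\nabla\varphi=(m+\mu+V)\chi$. Together with (5.1) and $\gamma_p>\gamma_q$, it gives

$$
\int(m+\mu+V)|\chi|^2=\frac12\langle D_0u,u\rangle\le\gamma_q\mathcal P . \tag{5.2}
$$

It follows that $I(u)-ma/2=\int(\mu+V)|\chi|^2-\mathcal P$. Since $0\le\mu+V\le\frac12(m+\mu+V)+\frac12V$,

$$
-\mathcal P\le I(u)-\frac{ma}2\le-\Big(1-\frac{\gamma_q}2\Big)\mathcal P+\frac12\int V|\chi|^2 . \tag{5.3}
$$

**Lemma 5.2.** *If $(s_n,\mu_n)\in\bigcup_kZ_k$ and $\mu_n\to m$, then $\mathcal P_n/s_n^q\to\infty$.*

*Proof.* Suppose that $\mathcal P_n/s_n^q$ is bounded along a subsequence on which $s_n\to s\in[0,1]$. If $s\in\{0,1\}$, then $\rho_n/s_n\to1$ locally uniformly by (F3). This is incompatible with (2.1), because $|x|^{-b}\notin L^1(\mathbb R^3)$.

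So $0<s<1$. Let $(g,h)$ be the solution of (2.2) with parameters $(s,m)$, for which $\mathcal E=F(\rho)+mr^bh^2>0$. By (5.2) and Fatou's lemma, $\int_0^\infty r^{2-b}\mathcal E\,dr<\infty$. Since $\mathcal E$ is nonincreasing, $r^{3-b}\mathcal E\to0$ as $r\to\infty$.

Put $\omega=(3-b)/q$. Then $\omega>\frac12$, since $q<q_*<6-2b$. The function $\Gamma=r^{3-b}\mathcal E-\omega r^2gh$ satisfies

$$
\Gamma'=\omega r^{2-b}\big[qF(\rho)-f(\rho)g^2\big]+r^2h^2\big[(2\omega-1)m-(2-\omega)V\big].
$$

By (2.1) and $V\le r^{-b}$, we have $\Gamma'\ge0$ for large $r$. By Lemma 3.3(a), $g$ has arbitrarily large zeros, and at these zeros $\Gamma=r^{3-b}\mathcal E>0$. This contradicts $r^{3-b}\mathcal E\to0$. ∎

**Proof of Theorem 1(ii).** The norm bound is (2.5). The uniform convergence $\mu\to m$ as $k\to\infty$ follows from Lemma 3.1(a).

For $R\ge1$, split the integrals at $|x|=R$. By (F2), (5.2) and $\rho<1$,

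$$
\int V|\chi|^2\le C_Rs^q+\frac2mR^{-b}\mathcal P,\qquad \mathcal P\le C_Rs^q+R^{-b}a .
$$

Lemma 5.2 now shows that $\int V|\chi|^2=o(\mathcal P)$ and $\mathcal P=o(a)$ as $\mu\to m$, uniformly over all nodal solutions. By (5.3), there is $\mu_1<m$ such that $0<I(u)<ma/2$ whenever $\mu>\mu_1$.

The condition $\mu>\mu_1$ holds for all large $k$ by Lemma 3.1(a). After decreasing $a_*$, it also holds for $a<a_*$, by (2.5) and Lemma 4.1. ∎

## 6. Proof of Theorem 2

Let $q\ge q_*$ and let $(u,\mu)$ be any solution. In this section

$$
V=|x|^{-b}(|u|^{q-2}-|u|^{p-2}),\qquad \Psi=Vu=(D_m-\mu)u\in L^2 .
$$

### 6.1. The case $|\mu|\le m$

Assume $0<a\le1$. The constants below are independent of $u$, $\mu$ and $a$.

**Step 1: control of the nonlinear terms.** Test the equation with $u$ and use (5.1). This gives

$$
c_pA_p+(m+\mu)\|\chi\|_2^2=c_qA_q+(m-\mu)\|\varphi\|_2^2,\qquad c_j=\frac{2(j-3+b)}j>0 .
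$$

Fix $L\ge1$ with $c_qL^{q-p}\le c_p/2$, and put

$$
S=\int_{|u|\le L}|x|^{-b}|u|^q+(m-\mu)\|\varphi\|_2^2 .
$$

The part of $A_q$ coming from $\{|u|>L\}$ is at most $L^{q-p}A_p$, and can be absorbed. Hence

$$
0<A_q+A_p\le CS,\qquad S\le Ca^{1-b/3}. \tag{6.1}
$$

The second bound follows by splitting the integral in $S$ at $|x|=a^{1/3}$.

Since $q\ge q_*$, we have $|u|^{q-2}\le C|u|^{2(2-b)/3}$ on $\{|u|\le L\}$. The inequalities of Hölder, Hardy and Sobolev then give, for $\phi\in H^1$,

$$
\int_{|u|\le L}|x|^{-b}|u|^{q-2}|\phi|^2\le Ca^{\frac{2-b}3}\Big(\int\frac{|\phi|^2}{|x|^2}\Big)^{\frac b2}\Big(\int|\phi|^6\Big)^{\frac{2-b}6}\le Ca^{\frac{2-b}3}\|\nabla\phi\|_2^2 . \tag{6.2}
$$

**Step 2: low frequencies.** With $\kappa=\sqrt{m^2-\mu^2}$, we have $(-\Delta+\kappa^2)u=(D_m+\mu)\Psi$. For $\tau\in(0,1]$, to be fixed later, split $u=v+w$ with

$$
v=e^{\tau(\Delta-\kappa^2)}u,\qquad w=\int_0^\tau e^{t(\Delta-\kappa^2)}(D_m+\mu)\Psi\,dt .
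$$

Thus

$$
\hat v=e^{-\tau(|\xi|^2+\kappa^2)}\,\frac{\alpha\cdot\xi+m\beta+\mu}{|\xi|^2+\kappa^2}\,\hat\Psi .
$$

The upper block row of the numerator is $(m+\mu,\ \sigma\cdot\xi)$, and $\sqrt{m-\mu}\,(m+\mu+|\xi|)\le\sqrt{2m}\,(\kappa+|\xi|)$. Writing $v^{\rm up}$ for the upper component of $v$, we obtain

$$
|\xi||\hat v|+\sqrt{m-\mu}\,|\hat v^{\rm up}|\le C(1+|\xi|)e^{-\tau|\xi|^2}\frac{|\hat\Psi|}{|\xi|}.
$$

Let $\Psi_1=\Psi\mathbf 1_{\{|u|\le1\}}$ and $\Psi_2=\Psi-\Psi_1$. Since $|\Psi_1|\le|x|^{-b}|u|^{q-1}\mathbf 1_{\{|u|\le1\}}$, the Cauchy–Schwarz inequality, (6.1) and (6.2) give

$$
|\langle\Psi_1,\phi\rangle|^2\le Ca^{(2-b)/3}S\,\|\nabla\phi\|_2^2 .
$$

By duality, $\int|\xi|^{-2}|\hat\Psi_1|^2\le Ca^{(2-b)/3}S$. Since $|\Psi_2|\le|x|^{-b}|u|^p$, we also have $\|\hat\Psi_2\|_\infty\le CS$. As $|\xi|^{-2}$ is locally integrable in $\mathbb R^3$, we conclude that

$$
\|\nabla v\|_2^2+(m-\mu)\|v^{\rm up}\|_2^2\le C_\tau\big(a^{(2-b)/3}+S\big)S . \tag{6.3}
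$$

**Step 3: high frequencies.** Let $\Theta_t$ be the heat kernel. For $0<t\le1$,

$$
|\nabla\Theta_t|+2m\Theta_t\le Ct^{-1/2}\Theta_{2t},\qquad \Theta_{2t}(x)\le Ct^{-b/2}|x|^{b-3}.
$$

Hence $|w|\le J*|\Psi|$, where the radial function $J=C\int_0^\tau t^{-1/2}\Theta_{2t}\,dt$ satisfies

$$
\|J\|_1\le C\tau^{1/2},\qquad 0\le J(x)\le C\tau^{(1-b)/2}|x|^{b-3}.
$$

Let $\|\cdot\|_{j,b}$ be the norm of $L^j(|x|^{-b}dx)$, for $j\in\{q,p\}$. We claim that

$$
\|J*\phi\|_{j,b}+\|J*(|x|^{-b}\phi)\|_{j,b}\le C\tau^{(1-b)/2}\|\phi\|_{j,b}. \tag{6.4}
$$

For the first term, $|x|^{-b}$ is superharmonic and $J$ is radial, so $J*|x|^{-b}\le\|J\|_1|x|^{-b}$. Jensen's inequality then gives $\|J*\phi\|_{j,b}\le\|J\|_1\|\phi\|_{j,b}$.

For the second term, the symmetric kernel $|x-y|^{b-3}$ satisfies

$$
\int|x-y|^{b-3}|y|^{-\eta}\,|y|^{-b}dy=C_\eta|x|^{-\eta}\qquad(0<\eta<3-b).
$$

By Schur's test it defines a bounded operator on $L^j(|x|^{-b}dx)$; this is a case of the Stein–Weiss inequality. This proves (6.4).

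Now $|\Psi|\le|x|^{-b}(|u|^{q-1}+|u|^{p-1})$. Hölder's inequality, (6.4) and (6.1) give

$$
\int(1+|x|^{-b})|u||w|\le\int|\Psi|\;J*\big((1+|x|^{-b})|u|\big)\le C\tau^{(1-b)/2}S . \tag{6.5}
$$

**Step 4: conclusion.** In each term of $S$, replace one factor $u$ by $v+w$. This gives

$$
S\le\int_{|u|\le L}|x|^{-b}|u|^{q-1}|v|+(m-\mu)\|\varphi\|_2\|v^{\rm up}\|_2+C\int(1+|x|^{-b})|u||w| .
$$

By the Cauchy–Schwarz inequality and (6.2), the first two terms together are at most

$$
CS^{1/2}\big(\|\nabla v\|_2^2+(m-\mu)\|v^{\rm up}\|_2^2\big)^{1/2}.
$$

Insert (6.3) and (6.5), divide by $S>0$, and use (6.1):

$$
1\le C_\tau\big(a^{(2-b)/3}+a^{1-b/3}\big)^{1/2}+C\tau^{(1-b)/2}.
$$

Fix $\tau$ so that the last term is at most $\frac12$. This gives a positive lower bound on $a$, depending only on $m,b,q,p$.

### 6.2. The case $|\mu|>m$

We show that in this case there is no solution of any mass. We use the absence of embedded eigenvalues, due to Berthier and Georgescu [10]; see also [11] for the underlying Carleman estimates and unique continuation principle. We need only the following short-range case.

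> Let $V$ be real and locally bounded on $\mathbb R^3\setminus\{0\}$, with $V=O(|x|^{-1-\eta})$ at infinity for some $\eta>0$. If $\mu\in\mathbb R$, $|\mu|>m$, $u\in H^1$ and $(D_m-V)u=\mu u$, then $u=0$.

It remains to prove that our $V$ is short-range. Constants may now depend on $(u,\mu)$. Since $u$ is bounded and $q\ge q_*$, we have $|V|\le C|x|^{-b}|u|^{q_*-2}$.

For $z=\mu+i\eta$ with $0<\eta\le1$,

$$
u=(D_m-z)^{-1}\Psi-i\eta(D_m-z)^{-1}u .
$$

The last term tends to $0$ in $L^2$ as $\eta\to0$, because $D_m$ has no eigenvalues. The kernel of $(D_m-z)^{-1}$ is

$$
(D_m+z)\frac{e^{i\sqrt{z^2-m^2}\,|x|}}{4\pi|x|},\qquad \operatorname{Im}\sqrt{z^2-m^2}>0 .
$$

It is bounded by $C(|x|^{-1}+|x|^{-2})$, uniformly in $\eta$. Hence, almost everywhere,

$$
|u|\le C|x|^{-1}*|\Psi|+C\big(|x|^{-2}\mathbf 1_{\{|x|<1\}}\big)*|\Psi| . \tag{6.6}
$$

Suppose that $|u|\le C|x|^{-\vartheta}$ for some $\vartheta\in[0,1)$. This holds for $\vartheta=0$. Let $\vartheta<\vartheta'<\min\{1,\vartheta+b/3\}$, and define $\epsilon\in(0,2b/3)$ by $\vartheta'=\vartheta+\epsilon(\frac32-\vartheta)$. Put

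$$
d=q_*-2+\epsilon<\frac43,\qquad t=\frac2{2-d}<3,\qquad \omega=b+\vartheta(1-\epsilon).
$$

Then $|\Psi(y)|\le C|y|^{-\omega}|u(y)|^d$ and $1+\omega-3/t=\vartheta'$. Since $u\in L^2$, Hölder's inequality gives

$$
\int\frac{|\Psi(y)|}{|x-y|}dy\le C\Big(\int|x-y|^{-t}|y|^{-\omega t}dy\Big)^{1/t}=C'|x|^{-\vartheta'}.
$$

The middle integral converges because $t<3$ and $0<\vartheta'<1$. For $|x|\ge2$, the second term of (6.6) is $O(|x|^{-b-\vartheta})$. Therefore $|u|\le C|x|^{-\vartheta'}$.

Any exponent $\vartheta<1$ is reached after finitely many such steps. Since $b+q_*-2=(4+b)/3>1$, the potential $V$ is short-range. Hence $u=0$, contradicting $a>0$. Together with Section 6.1, this proves Theorem 2. ∎

## References

[1] H. Wang, X. Chang, *Normalized solutions and small mass asymptotics for a nonlinear Dirac equation with a singular weight and competing powers*, arXiv:2610.39310.

[2] H. Wang, X. Chang, *Normalized solutions for a nonlinear Dirac equation with an inhomogeneous nonlinearity*, arXiv:2606.22727.

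[3] A. Bahrouni, Q. Guo, H. Hajaiej, Y. Yu, *Existence and multiplicity of normalized solutions for Dirac equations with non-autonomous nonlinearities*, arXiv:2308.05393.

[4] P. Chen, Y. Ding, Q. Guo, *Existence and nonrelativistic limit of ground states to nonlinear Dirac equation*, arXiv:2507.11203.

[5] T. Cazenave, L. Vázquez, *Existence of localized solutions for a classical nonlinear Dirac field*, Comm. Math. Phys. 105 (1986), 35–47.

[6] M. Balabane, T. Cazenave, A. Douady, F. Merle, *Existence of excited states for a nonlinear Dirac field*, Comm. Math. Phys. 119 (1988), 153–176.

[7] L. Jeanjean, J. Zhang, X. Zhong, *A global branch approach to normalized solutions for the Schrödinger equation*, arXiv:2112.05869.

[8] M. Lewin, S. Rota Nodari, *The double-power nonlinear Schrödinger equation and its generalizations: uniqueness, non-degeneracy and applications*, arXiv:2006.02809.

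[9] N. Boussaïd, A. Comech, *Nonrelativistic asymptotics of solitary waves in the Dirac equation with the Soler-type nonlinearity*, arXiv:1606.07308.

[10] A. Berthier, V. Georgescu, *On the point spectrum of Dirac operators*, J. Funct. Anal. 71 (1987), 309–338.

[11] N. Boussaïd, A. Comech, *On spectral stability of the nonlinear Dirac equation*, arXiv:1211.3336.
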